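# Howe duality for the local Miyawaki lifting of unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be a quadratic extension of $p$-adic fields and $\tau$ a conjugate self-dual supercuspidal representation of $\mathrm{GL}_2(E)$. We study the restriction of the local Ikeda lift of $\tau$ to a block diagonal subgroup $\mathrm U(W_1)\times\mathrm U(W_2)$. We prove that it satisfies Howe duality, in both directions and for all irreducible representations. We describe the resulting lifting in the Langlands classification, and in equal rank we show that its nonvanishing is decided by a root number.

## 0. Introduction

Ikeda [Ik] restricted his lifts to block diagonal subgroups and used the restrictions as integral kernels. This construction, the Miyawaki lifting, has been extended to other groups and to automorphic representations ([AK], [At], [It1]). It resembles a theta lifting, with a form on $\mathrm{GL}_2$ as an extra parameter. Its local theory is the branching law of a local Ikeda lift. The basic question is whether Howe duality holds: does an irreducible representation have at most one partner, and with multiplicity one?

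For unitary groups at a split place, the local Ikeda lift is a Speh representation. Ito [It2] proved that the local Miyawaki lift is nonzero there, and conjectured uniqueness and multiplicity one [It2, Conjecture 4.2]. He singled out supercuspidal parameters, for which the kernel is not a degenerate principal series and the doubling method does not apply. We prove Howe duality for supercuspidal parameters at the non-split places. There the subgroup is no longer a Levi subgroup, and lifts can vanish.

To state the results, let $\tau$ be a conjugate self-dual supercuspidal representation of $\mathrm{GL}_2(E)$, of sign $b_\tau$ and central character $\omega$. Let $W$ be a Hermitian space of dimension $2d$ with $(-1)^d=b_\tau$, and $G(W)$ its unitary group. The local Ikeda lift $\Pi(W)$ is the Aubert dual of the discrete series of $G(W)$ with parameter $\tau\boxtimes S_d$ (see §2.1). For split $W$, these representations occur as local components of the Hermitian Ikeda lifts of [It1], [Ya] and [Ta].

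**Theorem 0.1** (Theorems 5.1 and 5.2). *Let $W=W_1\perp W_2$ be any orthogonal decomposition and $\pi_2$ any irreducible representation of $G(W_2)$. Then*
$$\sum_{\pi_1\in\operatorname{Irr}G(W_1)}\dim\operatorname{Hom}_{G(W_1)\times G(W_2)}\bigl(\Pi(W),\pi_1\boxtimes\pi_2\bigr)\le1 .$$

Next we describe the partner. Fix a space $V$ and a Witt class of spaces $V_l$ of dimension $\dim V+2l$. For an irreducible representation $\pi$ of $G(V)$, let $\theta_l(\pi)$ be the partner of $\pi^\vee\tilde\omega$ in $\Pi(V_l\perp V)$, or $0$ if there is none. Here $\tilde\omega$ is the character of $G(V)$ attached to $\omega$. The notation $L(A;\pi_t)$ for Langlands quotients and the ladder representations $Z[x,y]$, $R[x,y]$ are explained in §1.2.

**Theorem 0.2** (Proposition 4.4 and Theorem 5.1). *Let $\pi=L(A;\pi_t)$. There are $x\in\frac12\mathbb Z_{>0}$ and a tempered $\pi'$, depending only on $\pi_t$ and the Witt class, such that one of the following holds for all $l=2y+1\ge0$.*

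1. *$\phi_{\pi'}=\phi_{\pi_t}\oplus\tau S_{2x-1}$. The lift $\theta_l(\pi)$ is $0$ for $y<x-1$. For $y\ge x-1$ it is $0$ or $L(\cos(A\times Z[x,y]);\pi')$.*
2. *$x\geq 1$ and $\phi_{\pi'}\oplus\tau S_{2x-1}=\phi_{\pi_t}$. The lift $\theta_l(\pi)$ is $0$ for $y<x$. For $y\ge x$ it is $0$ or $L(\cos(A\times R[x,y]);\pi')$.*

*The alternative "$0$ or" can be omitted if $\pi$ is tempered or $l>\dim V$. Case 2 does not occur if $\pi_t$ is square-integrable.*

**Theorem 0.3** (Theorem 5.5). *In equal rank, $\theta_0(\pi)\ne0$ if and only if $\varepsilon(\frac12,\phi_\pi\otimes\tau^\vee)$ equals $+1$ when $V_0\perp V$ is split and $-1$ when it is not. In that case $\theta_0(\pi)$ has the same $L$-parameter as $\pi$.*

**Remark 0.4.**

- The closest earlier result is Atobe's [At]. For symplectic and metaplectic groups, he proved that the lift to the larger group is irreducible when the $\mathrm{GL}_2$ parameter is a principal series and $\pi$ is unitary and almost tempered. For unitary groups, [It1] treats $\mathrm U(1)\times\mathrm U(3)\subset\mathrm U(2,2)$ by theta lifts. At split places, [It2, Proposition 3.1] gives uniqueness for supercuspidal $\pi$ in equal rank.
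- The proof of Howe duality for theta lifts in [GT] rests on the doubling seesaw. Our substitute is a seesaw that moves one line from $W_2$ to $W_1$, combined with the local Gan–Gross–Prasad theorem. Seesaws were combined with that theorem in [GI], [AG] and [At]; in [GI] and [AG], Howe duality is an input.
- Our filtration is modelled on Kudla's [Ku], and Lemma 2.1 on the tower property of [GRS]. The use of derivatives in §5.2 follows [GT]. Theorem 0.2 has the same shape as the results of [AG] and [BH] on theta lifts.
- We rely on the local Langlands correspondence for unitary groups. We do not treat split places, which are the subject of Ito's conjecture itself, or non-supercuspidal $\tau$.

The paper is organized as follows. §1 lists the results that we quote. In §2 we show that $\Pi(W)$ is small and compute its Jacquet modules along $G(W_2)$. In §3 we define the lift and find its effect on infinitesimal characters. §4 treats tempered representations, and §5 completes the proofs.

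## 1. Preliminaries

### 1.1. Notation

Put $\mathrm{GL}_a=\mathrm{GL}_a(E)$ and $\nu=|\det|_E$. A *space* is a nondegenerate Hermitian space over $E$. Its discriminant $\operatorname{sgn}(V)=\pm1$ depends only on its Witt class. An even-dimensional space is split if and only if $\operatorname{sgn}(V)=1$. For an isotropic subspace $X$, let $N(X)$ be the unipotent radical of its stabilizer. Fix a nontrivial character $\psi$ of $E/F$.

Representations are smooth, and "cuspidal" means supercuspidal. We write $\times$ and $\rtimes$ for normalized induction. We write $r_k$ and $\bar r_k$ for the normalized Jacquet functors of the maximal parabolic subgroup with first Levi factor $\mathrm{GL}_k$ and of its opposite. The geometric lemma, Casselman's criterion, second adjointness and the MVW involution [MVW] are used freely.

For a representation $B$ of $\mathrm{GL}_a$, let $B^\theta$ be its conjugate contragredient, $\deg B=a$, and $B^k=B\times\dots\times B$. Define $t(B)\in\mathbb R$ by requiring that the central character have absolute value $|\cdot|_E^{t(B)}$. An irreducible $B$ is a *left factor* of an irreducible $\pi$ if $\pi$ is a quotient of some $B\rtimes\pi^\circ$ with $\pi^\circ$ irreducible. Equivalently, $\pi\subset B^\theta\rtimes\pi^\circ$.

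The character $\omega$ is trivial on $F^\times$. Define $\tilde\omega(z/\bar z)=\omega(z)$, and regard $\tilde\omega$ as a character of $G(V)$ through the determinant.

### 1.2. The Langlands classification

An irreducible representation of $\mathrm{GL}_a$ is the Langlands quotient of a product of essentially square-integrable representations, which we call its *segments*. It is *positive* (resp. *nonnegative*) if all its segments have $t>0$ (resp. $t\ge0$). We use the same words for a representation of finite length whose constituents have this property and share one cuspidal support.

Both properties are preserved by products. If $B$ is positive (resp. nonnegative) and $k>0$, the first factor of any constituent of $r_k(B)$ has $t>0$ (resp. $t\ge0$).

Every irreducible representation $\pi$ of $G(V)$ is the unique irreducible quotient $L(A;\pi_t)$ of $A\rtimes\pi_t$, for a unique irreducible positive $A$ and irreducible tempered $\pi_t$. Put $e(\pi)=t(A)$.

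**Lemma 1.1.** *Let $A,A',C$ be irreducible and positive, and let $B$ have finite length.*

1. *If $\deg B=\deg A$ and $t(B)=t(A)$, then $\operatorname{Hom}(B\rtimes\pi_t,L(A;\pi_t))=\operatorname{Hom}(B,A)$. If $B$ is positive, every irreducible quotient of $B\rtimes\pi_t$ is of this form. If $B$ is nonnegative, every irreducible quotient has $e=t(B)$.*
2. *If $L(A';\pi'_t)$ is a constituent of $A\rtimes\pi_t$ other than $L(A;\pi_t)$, then either $t(A')<t(A)$, or $t(A')=t(A)$ and $\deg A'>\deg A$.*
3. *If $A$ is a quotient of $C\times A'$, then $L(A;\pi_t)$ is a quotient of $C\rtimes L(A';\pi_t)$.*

*Proof.* By the geometric lemma, the first factors in $\bar r_k(A\rtimes\pi_t)$ have $t\le t(A)$. Equality forces $k\ge\deg A$, and for $k=\deg A$ the part with equality is $A\boxtimes\pi_t$. This gives (1) and (2).

In (3), $L(A;\pi_t)$ is a quotient of $C\rtimes L(A'';\pi''_t)$ for some constituent $L(A'';\pi''_t)$ of $A'\rtimes\pi_t$. By (1), $A''$ and $A'$ have the same $t$ and the same degree. Now apply (2). ∎

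Write $\langle a\rangle=\tau\nu^a$. Let $\mathrm{St}[a,b]$ and $Z[a,b]$ be the unique irreducible quotients of $\langle a\rangle\times\dots\times\langle b\rangle$ and of $\langle b\rangle\times\dots\times\langle a\rangle$, respectively. Thus $Z[a,b]$ is a Speh representation, nongeneric if $b>a$. We let $Z[a,a-1]$ be the trivial representation of $\mathrm{GL}_0$.

For $y\ge x\ge1$, put $\delta=\mathrm{St}[1-x,x-1]$ and $Z=Z[x,y]$. There are exact sequences
$$0\to K\to\delta\times Z\to R\to0,\qquad 0\to R\to Z\times\delta\to K\to0 .$$
Here $K$ has segments $\langle y\rangle,\dots,\langle x\rangle,\delta$, and $R=R[x,y]$ has segments $\langle y\rangle,\dots,\langle x+1\rangle,\mathrm{St}[1-x,x]$. Both are ladder representations. We use the following facts ([KKKO], [LM1, §6], [LM2, §2]).

**(Z1)** Let $T$ be a ladder representation or an irreducible product of such, and let $A$ be irreducible. Then $A\times T$ has a unique irreducible quotient $\cos(A\times T)$. It has multiplicity one, embeds in $T\times A$, and determines $A$.

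**(Z2)** $\mathrm{St}[a,b]\times Z[a',b']$ is irreducible unless $a'=b+1$ or $a=b'+1$. The products $K\times\delta$, $K\times Z$ and $R\times Z$ are irreducible. So is $R\times\delta'$ for every unitary discrete series $\delta'$.

### 1.3. $L$-parameters

Let $\phi_\pi$ be the $L$-parameter of $\pi$ ([Mok], [KMSW]; see [GI, §2]). We write $\rho S_k=\rho\boxtimes S_k$, with $S_0=0$. A summand has *good parity* for $G(V)$ if it is conjugate self-dual of sign $(-1)^{\dim V-1}$.

**(L1)** The correspondence is compatible with twists, contragredients and the Langlands classification. A representation $\pi$ is square-integrable if and only if $\phi_\pi$ is a multiplicity-free sum of summands of good parity. An irreducible parameter has one member for each of the two spaces of its dimension.

**(L2)** Let $\delta'$ be a unitary discrete series and $\pi$ tempered. Then $\delta'\rtimes\pi$ is a sum of distinct tempered representations with parameter $\delta'\oplus\phi_\pi\oplus\delta'^\theta$, and each summand determines $\pi$. The length is two if $\delta'$ has good parity and does not occur in $\phi_\pi$, and one otherwise.

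Let $\lambda(\pi)$ be the multiset of cuspidal representations obtained from $\phi_\pi$ by replacing each $\rho S_k$ with $\rho\nu^{(k-1)/2},\dots,\rho\nu^{(1-k)/2}$. A tempered parameter is determined by this multiset. The next two facts are due to Mœglin [Mœ1], [Mœ2].

**(L3)** If $\pi$ is a constituent of $B\rtimes\pi^\circ$, with $B$ and $\pi^\circ$ irreducible, then $\lambda(\pi)=\operatorname{supp}B+\operatorname{supp}B^\theta+\lambda(\pi^\circ)$.

**(L4)** Let $\pi$ be cuspidal and $\rho$ cuspidal and conjugate self-dual. There is a unique $x=x_\rho(\pi)\ge0$ such that $\rho\nu^x\rtimes\pi$ is reducible. The representation $\rho S_{2x+1}$ has good parity, and the $\rho$-part of $\phi_\pi$ is $\rho S_{2x-1}\oplus\rho S_{2x-3}\oplus\cdots$.

A representation of $G(V)$ of finite length with square-integrable constituents is unitary, hence semisimple.

### 1.4. The Gan–Gross–Prasad theorem

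Let $\sigma$ and $\pi$ be representations of $G(V)$ and $G(V')$, with $\dim V-\dim V'$ odd. Let $\beta(\sigma,\pi)$ be the Bessel multiplicity of $\sigma\otimes\pi^\vee$ [GGP]. If $V'$ is a hyperplane of $V$, it is $\dim\operatorname{Hom}_{G(V')}(\sigma,\pi)$. If $V$ is a hyperplane of $V'$ and both representations are irreducible, it is $\dim\operatorname{Hom}_{G(V)}(\pi,\sigma)$. Put $\varepsilon(\phi)=\varepsilon(\frac12,\phi,\psi)$.

**(B1)** ([AGRS], [GGP]) $\beta(\sigma,\pi)\le1$ for irreducible $\sigma$ and $\pi$.

**(B2)** ([MW, §1], [GI, §9]) Let $\sigma,\pi$ be tempered, let $\delta_i$ be unitary discrete series, and let $\operatorname{Re}s_1\ge\dots\ge\operatorname{Re}s_k\ge0$. Then $\beta(\delta_1\nu^{s_1}\times\dots\times\delta_k\nu^{s_k}\rtimes\sigma,\pi)=\beta(\sigma,\pi)$.

**(B3)** ([BP]) Fix a tempered $\sigma$ and the Witt class of $V'$. There are signs $\eta(\kappa)$, indexed by the summands $\kappa$ of $\phi_\sigma$ of good parity, with the following property. For a tempered parameter $\phi$ of $G(V')$, the sum of $\beta(\sigma,\pi)$ over its packet is $1$ if $\varepsilon(\kappa\otimes\phi^\vee)=\eta(\kappa)$ for all $\kappa$, and $0$ otherwise. The same holds for Fourier–Jacobi multiplicities, with $\phi$ twisted by the splitting character [GI].

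**(B4)** ([BP]) If $\sigma,\pi$ are tempered and $\beta(\sigma,\pi)\neq0$, then $\operatorname{sgn}(V')\,\varepsilon(\phi_\sigma\otimes\phi_\pi^\vee)$ depends only on the parity of $\dim V'$ and the Witt class of $V\perp(-V')$.

We have $\varepsilon(\xi\oplus\xi^\theta)=1$. Suppose that $\kappa$ is irreducible and tempered, $k\ge2$, and $\kappa\otimes\tau^\vee S_k$ is conjugate symplectic. Then
$$\varepsilon(\kappa\otimes\tau^\vee S_k)=-\varepsilon(\kappa\otimes\tau^\vee S_{k-2})\iff\kappa=\tau S_{k-1}.\tag{1.1}$$
This follows from $\varepsilon(\rho S_m)=\varepsilon(\rho)^m\det(-\mathrm{Frob}\mid\rho^{I_E})^{m-1}$ and the Clebsch–Gordan rule.

Finally, let $\pi$ be tempered and let $V^-$ be a nondegenerate hyperplane of its space. The matrix coefficients of $\pi$ restrict to Schwartz functions on $G(V^-)$. By the Plancherel formula, $\pi|_{G(V^-)}$ therefore has a tempered quotient (cf. [GS, Lemma 12.5]).

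By (B2) we may twist the inducing data of this quotient. It then takes the form $\sigma=S\rtimes\sigma_d$, where $\sigma_d$ is square-integrable and $S$ is a tempered representation whose support meets no line $\rho\nu^{\mathbb R}$ with $\rho=\rho^\theta$. We call such an irreducible $\sigma$ a *general quotient* of $\pi$.

## 2. The local Ikeda lift

### 2.1. Definition

Let $\dim W=2d$ with $(-1)^d=b_\tau$. Put $d_0=1$ if $d$ is odd. If $d$ is even, put $d_0=0$ or $2$ according as $W$ is split or not. Let $\pi_c$ be the representation with parameter $\tau S_{d_0}$ for the space of dimension $2d_0$ in the Witt class of $W$. That space has Witt index at most one, so $\pi_c$ is cuspidal by (L3). Define
$$\Pi(W)=L\bigl(Z[\tfrac{d_0+1}2,\tfrac{d-1}2];\pi_c\bigr).$$
The standard module of $\Pi(W)$ is regular, and each of its simple rank-one inductions is reducible. So the minimal Jacquet module of $\Pi(W)$ is irreducible. Hence $r_k\Pi(W)=0$ for odd $k$, and
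$$r_{2j}\Pi(W)=Z[\tfrac{1-d}2,\tfrac{1-d}2+j-1]\boxtimes\Pi(W^\circ),\qquad\dim W^\circ=2d-4j.\tag{2.1}$$
Since $\tau^\vee\omega=\tau$, we also have $\Pi(W)^\vee\tilde\omega\simeq\Pi(W)$.

### 2.2. Fourier coefficients

Let $p\ge3$ and $j=\lfloor p/2\rfloor$. Choose an isotropic flag with basis $v_1,\dots,v_j$. If $p$ is odd, choose also an anisotropic vector $v_{j+1}$ orthogonal to it. Let $D_p$ be the corresponding Bessel functor ($p$ odd) or Fourier–Jacobi functor ($p$ even) [GGP, §12]. It is exact, with values in representations of $G(V_{(p)})$, where $\dim V_{(p)}=2d-p$. By "$D_p=0$" we mean vanishing for all choices of data.

**Lemma 2.1.** *Let $\Sigma$ be a representation of $G(W)$ and $0\ne X\subset V_{(p)}$ an isotropic subspace. If $D_{p+2}(\Sigma)=0$ and $D_p(\Sigma_{N(X)})=0$, then $D_p(\Sigma)_{N(X)}=0$.*

*Proof.* For $1\le i\le j$, consider the parabolic subgroup with ordered blocks $v_1,\dots,v_{i-1},X,v_i,\dots,v_j$. Remove the simple root group $\operatorname{Hom}(Ev_i,X)$ from its unipotent radical. The remaining group carries the character, or the Heisenberg representation, that defines $D_p$ on $X^\perp/X$. Let $T_i$ be the corresponding coinvariants of $\Sigma$.

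The groups defining $T_i$ and $T_{i-1}$ differ by exchanging $\operatorname{Hom}(X,Ev_{i-1})$ for $\operatorname{Hom}(Ev_i,X)$. The character of $\operatorname{Hom}(Ev_i,Ev_{i-1})$ puts these two in perfect duality. So $T_i\simeq T_{i-1}$ by the Stone–von Neumann theorem.

Moreover $T_j\simeq D_p(\Sigma)_{N(X)}$. For odd $p$, this is the same exchange with $i=j+1$. For even $p$, it follows from the mixed model of the Weil representation, in which taking coinvariants under $\operatorname{Hom}(X^*,Ev_j)$ is evaluation at $0$.

Finally, $\operatorname{Hom}(Ev_1,X)$ acts on $T_1$. The coinvariants for its trivial character are $D_p(\Sigma_{N(X)})=0$. For a nontrivial character, write $X=X_1\oplus Ev_0$, where $X_1$ is the hyperplane that the character defines. The coinvariants are then the space $T_1$ attached to $X_1$ and the longer chain $v_0,v_1,\dots$. This is $D_{p+2}(\Sigma)_{N(X_1)}=0$. Hence $T_1=0$. ∎

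**Proposition 2.2.** *$D_p(\Pi(W))=0$ for all $p\ge3$.*

*Proof.* We use induction on $d$ and descending induction on $p$. By Lemma 2.1 and (2.1), $D_p(\Pi(W))$ is cuspidal. Fix an irreducible cuspidal $\sigma$ and put $h(\Sigma)=\dim(D_p(\Sigma)\otimes\sigma^\vee)_{G(V_{(p)})}$. We must show that $h(\Pi(W))=0$.

The functor defining $h$ is exact. So it takes a family $B\nu^s\rtimes\Sigma^\circ$ to a countably generated torsion-free module over a ring of Laurent polynomials. Therefore
$$h(B\nu^{s_0}\rtimes\Sigma^\circ)\le h(B\nu^s\rtimes\Sigma^\circ)\quad\text{for every }s_0\text{ and all but countably many }s.\tag{2.2}$$

Below, $s,s_1,s_2\in i\mathbb R$ are in general position. We have $\dim\phi_\sigma\le2d-3<\dim\tau S_{d-1}$. By (B3) and (1.1), the sum of $h$ over the packet of $\tau S_d$ therefore equals its sum over the packet of $\tau S_{d-2}\oplus\langle s\rangle\oplus\langle-s\rangle$.

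If $d=d_0$, then $d=2$ and $W$ is not split. The second packet is empty, so $h(\Pi(W))=0$.

If $d=d_0+2$, then $\langle\frac{d-1}2\rangle\rtimes\pi_c$ has two constituents: $\Pi(W)$ and the discrete series $\Sigma_d$ with parameter $\tau S_d$. By (2.2), $h(\Pi(W))+h(\Sigma_d)\le h(\langle s\rangle\rtimes\pi_c)=h(\Sigma_d)\le 1$.

If $d\ge d_0+4$, then $\Pi(W)$ is a constituent of some $Z[a,a+1]\times\langle a_3\rangle\times\dots\rtimes\pi_c$. Apply (2.2) to one factor at a time. We obtain a tempered $\Sigma$ with
$$h(\Pi(W))\le h\bigl(Z[s-\tfrac12,s+\tfrac12]\rtimes\Sigma\bigr)\le h\bigl(\langle s_1\rangle\times\langle s_2\rangle\rtimes\Sigma\bigr)-h\bigl(\mathrm{St}[s-\tfrac12,s+\tfrac12]\rtimes\Sigma\bigr).$$
The right-hand side is $0$ by (B3). ∎

Write $\Pi=\Pi(W)$. Let $X\subset W$ be isotropic and $W'=X^\perp/X$. A linear map $\xi\colon X\to W'$ defines a character $\psi_\xi(n)=\psi(\operatorname{tr}(n\circ\xi))$ of $N(X)$, through its quotient $\operatorname{Hom}(W',X)$. Let $\Pi_\xi$ be the corresponding coinvariants. Put $X_0=\ker\xi$ and $Y=\xi(X)$.

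**Lemma 2.3.** *$\Pi_\xi=0$ unless $Y$ is isotropic. If $Y$ is isotropic, then $N(Y)\subset G(W')$ and $\operatorname{Hom}(X/X_0,X_0)\subset\mathrm{GL}(X)$ act trivially on $\Pi_\xi$.*

*Proof.* First let $\dim X=1$ and $\xi\neq0$. The first claim is $D_3(\Pi)=0$. For the second, let $\Pi^{[j]}$ be the result of taking such coinvariants $j-1$ times along an isotropic chain $v_1,\dots,v_j$. We show by descending induction on $j\ge2$ that $N(Ev_j)$ acts trivially on $\Pi^{[j]}$.

Its centre acts trivially because $D_{2j}(\Pi)=0$. Its anisotropic characters do not occur because $D_{2j+1}(\Pi)=0$. Its nontrivial isotropic characters give $\Pi^{[j+1]}$. By induction, this is the Whittaker module of $r_{j+1}\Pi$ along $\mathrm{GL}_{j+1}$, which vanishes by (2.1) since $j+1\ge3$.

In general, choose $v\in X$ with $u=\xi(v)\ne0$, and write $X=Ev\oplus X_1$. Put $C=\{n\in N(X):n(u)\in Ev\}$. The group $H=\operatorname{Hom}(X_1,Ev)$ preserves $\psi_\xi|_C$, and commutators put it in perfect duality with $N(X)/C$. Hence $\Pi_\xi\simeq\Pi_{CH,\psi_\xi}$, equivariantly for the elements of $G(W')$ that fix $Y$ pointwise.

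Since $CH\supset N(Ev)$, the right-hand side is a quotient of the module attached to $v\mapsto u$. So $\Pi_\xi=0$ if $u$ can be chosen anisotropic. Otherwise $N(Y)\cap N(Eu)$ acts trivially on $\Pi_\xi$ for every $u\in Y$, and these groups generate $N(Y)$.

Finally, suppose that a nontrivial character of $\operatorname{Hom}(X/X_0,X_0)$ occurs in $\Pi_\xi$. It is given by a nonzero map $\chi\colon X_0\to X/X_0$, and its coinvariants are a quotient of $\Pi_\chi$. By what we have proved, $\operatorname{Hom}(W',\chi(X_0))$ acts trivially on $\Pi_\chi$. But $\psi_\xi$ is nontrivial on this group, a contradiction. ∎

### 2.3. The filtration

Let $W=W_1\perp W_2$, $n_k=\dim W_k$ and $l=(n_1-n_2)/2$.

**Proposition 2.4.** *The Jacquet module $r_a$ of $\Pi$ with respect to $G(W_2)$ has an increasing filtration indexed by $0\le i\le a/2$. With $b=a-2i$, its $i$-th graded piece is*
$$\operatorname{Ind}\Bigl(Z[\tfrac{l+1}2,\tfrac{l-1}2+i]\boxtimes\operatorname{ind}_{\Delta\mathrm{GL}_b}^{\mathrm{GL}_b\times\mathrm{GL}_b}(\omega\circ\det)\boxtimes\Pi(W_1^\circ\perp W_2^\circ)\Bigr).$$
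*The induction is normalized, from the Levi subgroups $\mathrm{GL}_{2i}\times\mathrm{GL}_b$ of $\mathrm{GL}_a$ and $\mathrm{GL}_b\times G(W_1^\circ)$ of $G(W_1)$. The piece is $0$ if the Witt index of $W_1$ is less than $b$.*

*Proof.* Let $X\subset W_2$ be isotropic of dimension $a$. The quotient of $N(X)\subset G(W)$ by $N(X)\cap G(W_2)$ is $\operatorname{Hom}(W_1,X)$. So the Jacquet module is the space of compactly supported sections of a sheaf on $\operatorname{Hom}(X,W_1)$, with stalks $\Pi_\xi$. By Lemma 2.3, the sheaf is supported on maps with isotropic image. Those of rank $b$ form one orbit of $\mathrm{GL}(X)\times G(W_1)$, and we filter by rank.

By Lemma 2.3, $\Pi_\xi$ is obtained from the Jacquet module of $\Pi$ for the flag $X_0\subset X\oplus Y$ by taking Shalika coinvariants on $\mathrm{GL}(X/X_0\oplus Y)$. By (2.1), it vanishes unless $\dim X_0=2i$ is even.

In that case the unnormalized Jacquet module is a product of $\Pi(W_1^\circ\perp W_2^\circ)$ and two representations $Z[\cdot,\cdot]$. They have lengths $i$ and $b$, and midpoints $(d-i)/2$ and $(d-2i-b)/2$. The Shalika module of the second is a line, on which $\Delta\mathrm{GL}_b$ acts by $(\omega\circ\det)\nu^{d-2i-b}$ ([LMa, §3], [It2, §1.3]).

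Normalizing the Jacquet functor and the induction multiplies the action of $\mathrm{GL}(X_0)$ by $\nu^{-(n_2-a)/2-b/2}$. It multiplies that of $\Delta\mathrm{GL}_b$ by $\nu^{-(n_2-a)/2+i-(n_1-b)/2}$. The midpoint becomes $(l+i)/2$ and the character becomes $\omega\circ\det$. ∎

## 3. The local Miyawaki lift

### 3.1. Formal properties

Let $V$ be a space of dimension $n$, and fix a Witt class of the same parity. We only consider *levels* $l\in\mathbb Z$ with $(-1)^{n+l}=b_\tau$, and we always put $y=(l-1)/2$. Let $V_l$ be the space of dimension $n+2l$ in the class. For a representation $\pi$ of $G(V)$, define a representation of $G(V_l)$ by
$$M_l(\pi)=\bigl(\Pi(V_l\perp V)\otimes\pi\tilde\omega^{-1}\bigr)_{G(V)} .$$
If $V_l$ does not exist, put $M_l(\pi)=0$. The functor $M_l$ is right exact. For irreducible $\pi$ and $\pi_1$, put
$$m(\pi_1,\pi)=\dim\operatorname{Hom}(M_l(\pi),\pi_1)=\dim\operatorname{Hom}(\Pi,\pi_1\boxtimes\pi^\vee\tilde\omega).$$
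We say that $\pi$ and $\pi_1$ *correspond* if $m(\pi_1,\pi)\ne0$. The MVW involution and the isomorphism $\Pi^\vee\tilde\omega\simeq\Pi$ give $m(\pi_1,\pi)=\dim\operatorname{Hom}(M_{-l}(\pi_1),\pi)$, where $M_{-l}$ refers to the Witt class of $V$.

Let $B$ be a representation of $\mathrm{GL}_a$ of finite length. Let $Z[-y-i,-y-1]\boxtimes B_i$ be the largest quotient of $r_{2i}(B)$ of this form. Call $B$ *$l$-safe* if, for every $i\ge1$, no first factor in $r_{2i}(B)$ has the cuspidal support of $Z[-y-i,-y-1]$. Nonnegative representations are $l$-safe for $l\ge0$. At level $-l$, the relevant representations are $Z[y+1-i,y]$.

**Proposition 3.1.**

1. *$M_l(B\rtimes\pi)$ has an increasing filtration whose $i$-th piece is a quotient of $B_i\rtimes M_{l+2i}(\pi)$. If $B$ is $l$-safe, then $M_l(B\rtimes\pi)\simeq B\rtimes M_l(\pi)$.*
2. *$r_aM_l(\pi)$ has an increasing filtration whose $i$-th piece is a quotient of $Z[-y,-y+i-1]\times M_{l-2i}(r_{a-2i}\pi)$, where $M_{l-2i}$ acts on the unitary factor. Moreover $\langle-y\rangle\boxtimes M_{l-2}(\pi)$ is a quotient of $r_2M_l(\pi)$. In particular, $M_{l-2}(\pi)\ne0$ implies $M_l(\pi)\ne0$.*
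3. *If $\pi\ne0$ and $l>n$, then $M_l(\pi)\neq0$.*
4. *(Seesaw.) Let $V=V^-\perp L$ with $\dim L=1$. Let $\pi$ be irreducible and $\sigma$ an irreducible quotient of $\pi|_{G(V^-)}$. Then $m(\pi_1,\pi)\le\dim\operatorname{Hom}_{G(V_l)}(M_{l+1}(\sigma),\pi_1)$, where $M_{l+1}(\sigma)$ is formed on $V_l\perp L$.*

*Proof.* (1) We have $M_l(B\rtimes\pi)=(r_a\Pi\otimes B\omega^{-1}\otimes\pi\tilde\omega^{-1})_{\mathrm{GL}_a\times G(V)}$. Insert Proposition 2.4 and use $\tau^\vee\omega=\tau$. If $B$ is $l$-safe, all the $\mathrm{GL}_a$-homology of the pieces with $i\ge1$ vanishes, by Shapiro's lemma and comparison of cuspidal supports.

(2) Apply Proposition 2.4 with the two spaces exchanged, and take coinvariants.

(3) We can write $V_l=(X\oplus X^*)\perp(-V)\perp V''$ with $\dim X=n$. Let $\xi$ map $X$ bijectively onto the diagonal of $(-V)\perp V$. Then $\Pi_\xi\neq0$, by the stalk computation in Proposition 2.4. The $G(V)$-orbit of $\xi$ is closed and free. So $\Pi$ maps onto $C_c^\infty(G(V))\otimes\Pi_\xi$ as a $G(V)$-module, and the claim follows.

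(4) Compose with the surjection $\pi^\vee\tilde\omega\to\sigma^\vee\tilde\omega$, and use $V_l\perp V=(V_l\perp L)\perp V^-$. ∎

### 3.2. Infinitesimal characters

Let $\lambda_l$ be the multiset attached to $\tau S_l$ for $l\ge0$, and put $\lambda_{-l}=-\lambda_l$. For every $l$, we have $\lambda_l=\lambda_{l-2}+\langle y\rangle+\langle-y\rangle$.

**Proposition 3.2.** *Let $\pi$ be irreducible. Then $M_l(\pi)$ has finite length, and each of its constituents $\pi_1$ satisfies $\lambda(\pi_1)=\lambda(\pi)+\lambda_l$.*

*Proof.* First let $\pi$ and $\pi_1$ be cuspidal, so that they correspond. By symmetry, assume $l\ge0$.

Suppose that $x=x_\rho(\pi_1)>0$ and $(\rho,x)\ne(\tau,y+1)$. Then $\rho\nu^{\pm x}$ are $l$-safe. If $\rho\nu^x\rtimes\pi$ were irreducible, it would be isomorphic to $\rho\nu^{-x}\rtimes\pi$, so that $\rho\nu^x\rtimes M_l(\pi)\simeq\rho\nu^{-x}\rtimes M_l(\pi)$. This is impossible, because $\rho\nu^x\rtimes\pi_1$ and $\rho\nu^{-x}\rtimes\pi_1$ have different irreducible quotients. Hence $x_\rho(\pi)=x$.

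By this argument, its analogue at level $-l$, and (L4), the $\rho$-parts of $\phi_\pi$ and $\phi_{\pi_1}$ agree for $\rho\ne\tau$. Counting dimensions gives $x_\tau(\pi_1)^2-x_\tau(\pi)^2=l$. If $l>0$, the previous paragraph then forces $x_\tau(\pi_1)=y+1$, and so $x_\tau(\pi)=y$. In all cases $\phi_{\pi_1}=\phi_\pi\oplus\tau S_l$.

For cuspidal $\pi$ and arbitrary $\pi_1$, the formula follows from Proposition 3.1(2) and (L3), by induction on $\dim V_l$. A general $\pi$ is a quotient of $B\rtimes\pi_0$ with $\pi_0$ cuspidal, and we apply Proposition 3.1(1).

We prove finite length by induction on $n$; the case $n=0$ is clear. By Proposition 3.1(1), we may assume that $\pi$ is cuspidal. The proper Jacquet modules of $M_l(\pi)$ have finite length, by Proposition 3.1(2) and induction on $l$. Its cuspidal constituents lie in one packet. Each has finite multiplicity, by the seesaw, (B1) and the induction hypothesis on $n$. ∎

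## 4. Tempered representations

Tempered representations are irreducible in this section.

**Lemma 4.1.** *Let $\pi$ be tempered.*

1. *If $l\le1$, all constituents of $M_l(\pi)$ are tempered.*
2. *A tempered constituent $\pi_1$ of $M_l(\pi)$ has $\phi_{\pi_1}=\phi_\pi\oplus\tau S_l$ if $l\ge0$, and $\phi_{\pi_1}\oplus\tau S_{-l}=\phi_\pi$ if $l\le0$.*
3. *Let $0\le l_0<l$ and $Z=Z[\frac{l_0+1}2,y]$. There is a map $f\colon Z\rtimes M_{l_0}(\pi)\to M_l(\pi)$ whose cokernel has no Jacquet constituent with the cuspidal support of $Z^\theta$ in the first factor.*

*Proof.* (1) follows from Proposition 3.1(2) and Casselman's criterion, and (2) from Proposition 3.2. For (3), Proposition 3.1(2) shows that the part of the Jacquet module of $M_l(\pi)$ with that support is a quotient of $Z^\theta\boxtimes M_{l_0}(\pi)$. The opposite parabolic subgroup is conjugate to the standard one, so second adjointness gives $f$. ∎

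### 4.1. Discrete series

**Proposition 4.2.**

1. *If $\pi$ is tempered and $l\ge0$, then $\sum_{\pi_1\ \mathrm{tempered}}m(\pi_1,\pi)\le1$.*
2. *Let $\pi$ be square-integrable, and let $l_0=2x-1$ be the smallest level $\ge0$ with $M_{l_0}(\pi)\ne0$. Then $\pi'=M_{l_0}(\pi)$ is irreducible and tempered.*
3. *In the situation of (2), $M_l(\pi)$ is a quotient of $Z[x,y]\rtimes\pi'$ for all $l\ge l_0$.*

*Proof.* We use induction on $n$. For $n=0$, everything follows from the definition of $\Pi$. Let $n>0$.

(1) Let $\sigma=S\rtimes\sigma_d$ be a general quotient of $\pi$. Let $k$ be the smallest level $\geq0$ with $M_k(\sigma_d)\ne0$. By induction, $\sigma'=M_k(\sigma)=S\rtimes M_k(\sigma_d)$ is irreducible and tempered. Also, $M_{l+1}(\sigma)$ is zero for $l+1<k$, and otherwise it is a quotient of a standard module with tempered part $\sigma'$. By the seesaw and (B2), for tempered $\pi_1$,
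$$m(\pi_1,\pi)\le\beta(\sigma',\pi_1),\qquad\text{and } m(\pi_1,\pi)=0\text{ unless }k\le l+1.\tag{4.1}$$
All tempered $\pi_1$ that correspond to $\pi$ lie in one packet, so (B3) gives (1).

For the rest of the proof, $\pi$ is square-integrable. We first prove the following claim.

($*$) *If $\pi_1$ is a nontempered constituent of $M_l(\pi)$, then $y>0$ and $\langle-y\rangle$ occurs in $r_2(\pi_1)$. The $\langle-y\rangle$-part of $r_2M_l(\pi)$ is a quotient of $\langle-y\rangle\boxtimes M_{l-2}(\pi)$.*

Indeed, some Jacquet module of $\pi_1$ contains an essentially square-integrable $\delta_1$ with $t(\delta_1)<0$. By Proposition 3.1(2), $\delta_1$ is a constituent of $Z[-y,-y+i-1]\times C$, where $t(C)>0$ unless $\deg C=0$. Since $\delta_1$ is generic and $t(\delta_1)<0$, we have $i=1$. So $\delta_1=\mathrm{St}[a,b]$ with $a\le-y$ and $a+b\le-1$. Then $t(\delta_1)\le2a\le-2y$, so $t(C)\le0$. Hence $\deg C=0$, which proves ($*$).

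(2) By ($*$), the constituents of $M=M_{l_0}(\pi)$ are tempered. By (1), it suffices to show that $M$ is semisimple. This is clear if $\phi_\pi\oplus\tau S_{l_0}$ is multiplicity-free.

Otherwise, each constituent embeds in $\delta\rtimes\pi_0$, where $\delta=\mathrm{St}[1-x,x-1]$ and $\pi_0$ is square-integrable. Let $J$ be the part of $r_{2l_0}(M)$ with the cuspidal support of $\delta$. Its constituents have the form $\delta\boxtimes\pi_0$. So only the piece $i=1$ of Proposition 3.1(2) contributes, and $J$ is a quotient of some $\langle1-x\rangle\times J'$.

Since $\langle 1-x\rangle$ occurs only once in $\operatorname{supp}\delta$, the copy of $\mathrm{GL}_2$ that carries it acts semisimply on the minimal Jacquet module of $J$. The only nonsplit extensions between the constituents of $J$ come from $\delta\nu^s\bmod s^2$, and these do not have that property. Hence $J$ is semisimple. The adjunction map $M\to\operatorname{Ind}J$ is injective, because every constituent of $M$ contributes to $J$. Its target is unitary, so $M$ is semisimple.

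(3) We use induction on $l>l_0$. Let $\pi_1$ be an irreducible quotient of the cokernel of the map $f$ of Lemma 4.1.

Suppose that $\pi_1$ is not tempered. By ($*$) and induction, $r_2(\pi_1)$ contains $\langle-y\rangle\boxtimes L(Z[x,y-1];\pi')$. This contradicts Lemma 4.1(3).

So $\pi_1$ is tempered. By (4.1), $k\le l_0+1$, and both $\beta(\sigma',\pi')$ and $\beta(\sigma',\pi_1)$ are nonzero. The parameters of $\pi'$ and $\pi_1$ are $\phi_\pi\oplus\tau S_{l_0}$ and $\phi_\pi\oplus\tau S_l$. By (B3) and (1.1), $\tau S_{l-1}$ does not occur in $\phi_{\sigma'}$.

The space of $\sigma'$ has dimension $n-1+2k<\dim V_l$. For general unitary characters $\chi_i$, we can therefore form $\tilde\sigma=\chi_1\times\dots\times\chi_j\rtimes\sigma'$ on a hyperplane of $V_l$. By (B2), $\tilde\sigma$ is a quotient of the restriction of $\pi_1$. The seesaw at level $-l$ gives $M_{1-l}(\tilde\sigma)\ne0$. By Lemma 4.1, $\tau S_{l-1}$ occurs in $\phi_{\tilde\sigma}$, hence in $\phi_{\sigma'}$. This is a contradiction, so $f$ is surjective. ∎

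**Proposition 4.3.** *If $\pi$ is tempered and $l\le0$, then $\sum_{\pi_1}m(\pi_1,\pi)\le1$.*

*Proof.* We use descending induction on $l$, and may assume $n>0$. Let $S\rtimes\sigma_d$ be a general quotient of $\pi$. Then $M_{l+1}(\sigma_d)$ is zero or irreducible and tempered. For $l=0$, this is Proposition 4.2. For $l<0$, its constituents are square-integrable by Lemma 4.1, so it is semisimple and the induction hypothesis applies. Now use the seesaw, (B2) and (B3). ∎

### 4.2. The general tempered case

Let $\pi$ be tempered. Write $\pi\subset S\rtimes\pi_d$, with $S$ a product of unitary discrete series and $\pi_d$ square-integrable. Let $l_0=2x-1$ be attached to $\pi_d$ as in Proposition 4.2.

Put $\delta=\mathrm{St}[1-x,x-1]$, and write $S=\delta^k\times S'$, where $\delta$ is not a factor of $S'$ (and $k=0$ if $l_0=0$). Choose an irreducible $\pi_s\subset S'\rtimes\pi_d$ with $\pi\subset\delta^k\rtimes\pi_s$. Put $\pi'_s=M_{l_0}(\pi_s)$.

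**Proposition 4.4.** *The representation $\pi_s'$ is irreducible and tempered, and one of the following holds.*

*Type I. $\pi'=M_{l_0}(\pi)$ is irreducible and tempered, and $M_l(\pi)=0$ for $0\le l<l_0$. For $l\ge l_0$, $M_l(\pi)$ is a nonzero quotient of $Z[x,y]\rtimes\pi'$.*

*Type II. $k\geq1$, $\delta\rtimes\pi_s=\pi^+\oplus\pi^-$ with $M_{l_0}(\pi^-)=0\neq M_{l_0}(\pi^+)$, and $\pi=\delta^{k-1}\rtimes\pi^-$. We have $M_l(\pi)=0$ for $0\le l\le l_0$. For $l>l_0$, $M_l(\pi)$ is a nonzero quotient of $R[x,y]\rtimes\pi'$, where $\pi'=\delta^{k-1}\rtimes\pi'_s$.*

*Proof.* For $l\ge0$, $M_l(\pi)$ is a direct summand of $S\rtimes M_l(\pi_d)$. So it vanishes for $l<l_0$. For $l=l_0$, it is zero or irreducible, by Proposition 4.2(1). Let $l>l_0$, and let $Z,K,R$ be as in §1.2.

*The case $k=0$.* By (Z2), $M_l(\pi)$ is a quotient of $Z\times S'\rtimes M_{l_0}(\pi_d)$. So its irreducible quotients have the form $L(Z;\pi'')$, and the map $f$ of Lemma 4.1 is surjective. By Proposition 3.1(3), $M_{l_0}(\pi)\ne0$. Thus $\pi$ is of type I. This applies in particular to $\pi_s$.

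*The case $k=1$.* Here $M_l(\delta\rtimes\pi_s)$ is a quotient of $\delta\times Z\rtimes\pi'_s$. The latter has the submodule $K\rtimes\pi'_s$, with quotient $R\rtimes\pi'_s$. By (L2), $\delta\rtimes\pi'_s$ is irreducible. So $K\rtimes\pi'_s$ is a quotient of $Z\rtimes(\delta\rtimes\pi'_s)$, and its only irreducible quotient is $L(Z;\delta\rtimes\pi'_s)$. Put $P=L(R;\pi'_s)$.

Suppose that $M_{l_0}(\pi)=0$. Then $\delta\rtimes\pi_s$ is reducible. By Lemma 4.1(3), $L(Z;\delta\rtimes\pi'_s)$ is not a constituent of $M_l(\pi)$. So $M_l(\pi)$ is a quotient of $R\rtimes\pi'_s$.

It is nonzero for large $l$. If it is nonzero and $y>x$, then $\langle-y\rangle$ occurs in $r_2(P)$, so $M_{l-2}(\pi)\ne0$ by Proposition 3.1(2). Hence it is nonzero for all $l>l_0$, and $\pi$ is of type II.

Suppose that $M_{l_0}(\pi)\ne0$. We claim that $P$ is not a quotient of $M_l(\pi)$. It will follow that $M_l(\pi)$ is a quotient of $K\rtimes\pi_s'$, so that $\pi$ is of type I.

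If $\delta\rtimes\pi_s=\pi\oplus\pi^-$, then $M_{l_0}(\pi^-)=0$, because $\delta\rtimes\pi'_s$ is irreducible. So $P$ is a quotient of $M_l(\pi^-)$. By Lemma 1.1, $\operatorname{Hom}(\delta\times Z\rtimes\pi'_s,P)$ is one-dimensional, and the claim follows.

If $\delta\rtimes\pi_s$ is irreducible, then $\tau S_{l_0}$ occurs once in $\phi_{\pi_s}$, twice in $\phi_{\pi'_s}$ and three times in $\phi_\pi$. So $\delta$ is a left factor of $\pi'_s$. Since $R\times\delta\simeq\delta\times R$, it follows that $\delta^2$ is a left factor of $P$. Now $\delta^2$ is $(-l)$-safe. If $P$ corresponded to $\pi$, then $\delta^2$ would be a left factor of $\pi$, and $\tau S_{l_0}$ would occur four times in $\phi_\pi$. This proves the claim.

*The case $k\ge2$.* We have $\pi=\delta^{k-1}\rtimes\pi^{(1)}$ with $\pi^{(1)}\subset\delta\rtimes\pi_s$. Hence $M_l(\pi)=\delta^{k-1}\rtimes M_l(\pi^{(1)})$. By (Z2), $\delta$ commutes with $K$ and with $R$, so this case follows from the previous one. ∎

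## 5. Proofs of the main results

### 5.1. Lifting to the larger group

**Theorem 5.1.** *Let $\pi=L(A;\pi_t)$ and $l\ge0$, and suppose that $M_l(\pi)\neq0$. Let $x$ and $\pi'$ be attached to $\pi_t$ by Proposition 4.4. Put $T=Z[x,y]$ in type I and $T=R[x,y]$ in type II. Then the maximal semisimple quotient of $M_l(\pi)$ is the irreducible representation $L(\cos(A\times T);\pi')$.*

*Proof.* Since $A$ is $l$-safe, $M_l(\pi)$ is a quotient of $A\rtimes M_l(\pi_t)$, hence of $A\times T\rtimes\pi'$. The representation $A\times T$ is positive. Apply (Z1) and Lemma 1.1(1). ∎

Together with Propositions 3.1(3) and 4.4, this proves Theorem 0.2.

### 5.2. Lifting to the smaller group

**Theorem 5.2.** *Let $l\ge0$. An irreducible representation $\pi_1$ of $G(V_l)$ corresponds to at most one irreducible representation of $G(V)$.*

Theorems 5.1 and 5.2 together give Theorem 0.1. Suppose that $\pi=L(A;\pi_t)$ and $\hat\pi=L(\hat A;\hat\pi_t)$ both correspond to $\pi_1=L(A_1;\pi')$. Let $x,T$ and $\hat x,\hat T$ be their data, so that
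$$A_1=\cos(A\times T)=\cos(\hat A\times\hat T).$$

**Lemma 5.3.** *If $x=\hat x$, then $\pi\simeq\hat\pi$.*

*Proof.* Suppose first that the types agree. Then $A=\hat A$ by (Z1). In type I, $\pi_t=\hat\pi_t$ by Proposition 4.3. In type II, $\pi'$ determines $k$ and $\pi'_s$. So it determines $\pi_s$, by Proposition 4.3, and hence $\pi_t$.

Suppose now that $T=Z$ and $\hat T=R$, with $\hat\pi_t=\delta^{k-1}\rtimes\pi^-$. We will prove two statements:

(a) $M_l(L(Z;\hat\pi_t))=0$;

(b) $\hat A=\cos(C\times Z)$ with $C$ positive.

By Lemma 1.1(3), they imply $M_l(\hat\pi)=0$, which is a contradiction.

(a) The representation $L(Z;\pi^-)$ is a quotient of $Z\times\delta\rtimes\pi_s$, but not of $R\rtimes\pi_s$. So it is a quotient of $K\rtimes\pi_s$, and its lift is a quotient of $K\times Z\rtimes\pi'_s$. If this lift were nonzero, Theorem 5.1 and Lemma 1.1(1) would make the positive representation $\cos(Z\times R)$ a quotient of $K\times Z$. But $K\times Z$ is irreducible and has $\delta$ among its segments. Hence $M_l(L(Z;\pi^-))=0$.

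Next, $\delta^{k-1}\rtimes L(Z;\pi^-)$ is a quotient of $K\times\delta^{k-1}\rtimes\pi_s$. So it has a quotient $L(Z;\pi'')$ with $\pi''$ tempered. The part of its opposite Jacquet module with the support of $Z$ is $Z\boxtimes\hat\pi_t$, so $\pi''=\hat\pi_t$. Since $\delta^{k-1}$ is $l$-safe, (a) follows.

(b) By (Z1), there is a nonzero map $\hat A\times R\to Z\times A$. Apply Frobenius reciprocity and the geometric lemma. The constituents of Jacquet modules of $R$ whose first factor is supported in $\operatorname{supp}Z$ are $1\boxtimes R$ and $Z[x,z]\boxtimes(Z[z+1,y]\times\delta)$, for $x\le z\le y$.

If one of the latter contributed, $A$ would be a quotient of some $C'\times\delta$. This is impossible, as $A$ is positive. So all of $Z$ comes from $\hat A$, that is, $\hat A=\cos(C\times Z)$ for an irreducible $C$.

Since $Z\times R$ is irreducible, (Z1) gives $A_1=\cos(\cos(C\times R)\times Z)$, and so $A=\cos(C\times R)$. In removing $Z$, each segment of $\hat A$ loses at most its top element, so $C$ is nonnegative. If $C$ had a segment $\delta'$ with $t(\delta')=0$, then by (Z2), $A$ would be a quotient of some $C'\times R\times\delta'$. This is again impossible, so $C$ is positive. ∎

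For a cuspidal $\rho$, let $a=\mu_\rho(\pi)$ be maximal such that $\pi$ is a quotient of some $\rho^a\rtimes\pi^\circ$ with $\pi^\circ$ irreducible. By the geometric lemma, every constituent of $\bar r_{a\deg\rho}(\rho^a\rtimes\pi^\circ)$ whose first factor has the support of $\rho^a$ is $\rho^a\boxtimes\pi^\circ$. There is only one such constituent if $\rho\ne\rho^\theta$.

So $\pi^\circ$ is unique. If $\rho\ne\rho^\theta$, then $a$ and $\pi^\circ$ determine $\pi$. If $\rho=\rho^\theta$, then $e(\pi)=e(\pi^\circ)$ by Lemma 1.1(1).

**Lemma 5.4.** *Let $\pi$ and $\pi_1$ correspond at level $l$.*

1. *If $\rho\ne\langle y\rangle,\langle-y-1\rangle$, then $\mu_\rho(\pi)=\mu_\rho(\pi_1)$, and $\pi^\circ$ corresponds to $\pi_1^\circ$ at level $l$.*
2. *If $\rho=\langle y\rangle$ and $\mu_\rho(\pi)<\mu_\rho(\pi_1)$, then $\mu_\rho(\pi)=\mu_\rho(\pi_1)-1$, and $\pi^\circ$ corresponds to $\pi_1^\circ$ at level $l-2$.*

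*Proof.* Put $a=\mu_\rho(\pi_1)$. Then $\pi$ is a quotient of $M_{-l}(\rho^a\rtimes\pi_1^\circ)$.

In (1), this module is $\rho^a\rtimes M_{-l}(\pi_1^\circ)$. So $\mu_\rho(\pi)\ge a$, and equality holds by symmetry. By second adjointness, $\pi^\circ$ is a quotient of $M_{-l}(\pi^\circ_1)$.

In (2), only the pieces $i=0,1$ of Proposition 3.1(1) occur, and the first maps to zero in $\pi$. So $\pi$ is a quotient of $(\rho^a)_1\rtimes M_{2-l}(\pi_1^\circ)$, where all constituents of $(\rho^a)_1$ are $\rho^{a-1}$. We conclude in the same way. ∎

*Proof of Theorem 5.2.* Take a counterexample $(\pi_1;\pi,\hat\pi)$ with $\dim(V_l\perp V)$ minimal. By Lemma 5.3, we may assume $x<\hat x$. Then $x\le y$ and $t(T)>t(\hat T)$. In particular $e(\pi)\ne e(\hat\pi)$.

*Step 1. Every segment of $A$, $\hat A$ and $A_1$ has the form $\mathrm{St}[a,b]$ with $b\in y-\mathbb Z_{\ge0}$.*

Let $A_\le$ be formed from the segments of $A$ of this form, and $A_>$ from the others. Then $A$ is a quotient of $A_>\times A_\le$. By Lemma 1.1(3), $M_l(L(A_\le;\pi_t))\ne0$.

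Since $A_1$ is a quotient of $A_>\times(A_\le\times T)$, we have $(A_1)_>=A_>$. The part of the opposite Jacquet module of $A_1$ with the support of $A_>$ is $A_>\boxtimes(A_1)_\le$. So $(A_1)_\le=\cos(A_\le\times T)$. The same holds for $\hat A$. By Theorem 5.1, discarding $A_>$ gives another counterexample, so $A_>$ is trivial.

*Step 2. The only possible cuspidal left factors of $\pi_1$ and $\pi$ are $\langle y\rangle$ and $\langle-y-1\rangle$.*

Suppose that $\rho$ is another one. Lemma 5.4(1) and minimality give $\pi^\circ=\hat\pi^\circ$. Then $\pi=\hat\pi$ if $\rho\neq\rho^\theta$, and $e(\pi)=e(\hat\pi)$ if $\rho=\rho^\theta$. Both are false.

*Step 3. The segments of $A_1$ are cuspidal, and $\hat x=y+1$.*

Let $\mathrm{St}[a,b]$ be a segment of $A_1$ with $a<y$. Then $A_1$ also has a segment $\mathrm{St}[a+1,b']$ with $b'>b$. Otherwise, ordering the segments by decreasing beginnings, we could move $\langle a\rangle$ to the far left, contrary to Step 2. Iterating and using Step 1, we get $b+(y-a)\le y$, so $b=a$.

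Thus $\operatorname{supp}A_1$ contains only positive exponents, and $\pi_t,\hat\pi_t$ are of type I. Moreover, $\mu_{\langle y\rangle}(\pi_1)$ is the multiplicity of $\langle y\rangle$ in $\operatorname{supp}A_1$.

If $\hat x\le y$, this multiplicity is smaller for both $A$ and $\hat A$. So $\mu_{\langle y\rangle}(\pi)$ and $\mu_{\langle y\rangle}(\hat\pi)$ are both less than $\mu_{\langle y\rangle}(\pi_1)$. Lemma 5.4(2) and minimality then give $\pi=\hat\pi$. Hence $\hat x=y+1$.

*Step 4. Conclusion.*

Now $\hat A=A_1=\cos(A\times Z[x,y])$. By Lemma 1.1(3), $L(Z[x,y];\hat\pi_t)$ has a nonzero lift. So both it and $\pi_t$ correspond to $L(Z[x,y];\pi')$. By minimality, $\pi=\pi_t$.

By Step 2 and (L2), $\phi_\pi=\phi_d\oplus2j\,\tau S_{l+2}$ for some $j\ge0$ and some square-integrable parameter $\phi_d$. Put $l_0=2x-1$. Then $\pi'$ is a summand of $\mathrm{St}[-y-1,y+1]^j\rtimes\pi''$, where $\phi_{\pi''}=\phi_d\oplus\tau S_{l_0}$.

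The first factor is $(-l_0)$-safe, and $M_{-l_0}(\pi'')$ has square-integrable constituents. So $M_{-l_0}(\pi')$ is semisimple. By Proposition 4.3, it equals $\pi$.

On the other hand, $M_{-l}(\pi')\ne0$, since $\pi'$ corresponds to $\hat\pi_t$. By Proposition 3.1(2), $M_{-l_0-2}(\pi')\ne0$, and therefore $\langle x\rangle$ occurs in $r_2(\pi)$. So $\langle-x\rangle$ is a left factor of $\pi$. Since $0<x\le y$, this contradicts Step 2. ∎

### 5.3. The equal rank case

**Theorem 5.5.** *Let $(-1)^n=b_\tau$, and let $\pi$ be an irreducible representation of $G(V)$. Then $M_0(\pi)\ne0$ if and only if $\operatorname{sgn}(V_0\perp V)=\varepsilon(\phi_\pi\otimes\tau^\vee)$. In that case $\theta_0(\pi)$ has parameter $\phi_\pi$.*

*Proof.* The last claim foll from Theorem 5.1. For the first, let $\pi=L(A;\pi_t)$. If $M_0(\pi_t)=0$, then $M_0(\pi)=0$. If $M_0(\pi_t)=\pi'\ne0$, then $L(A;\pi')$ is a constituent of the lift of some constituent of $A\rtimes\pi_t$. By Lemma 4.1(1) and Lemma 1.1(2), that constituent is $\pi$. So we may assume that $\pi$ is tempered.

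If $M_0(\pi_d)\ne0$, then $S\rtimes\pi_d$ and $S\rtimes M_0(\pi_d)$ have the same length, and each summand of the former has an irreducible or zero lift. So all of these lifts are nonzero. Neither reduction changes the root number. We may therefore assume that $\pi$ is square-integrable and $n>0$.

Let $l_0$ and $\pi'$ be as in Proposition 4.2. Put $s=\operatorname{sgn}(V_{l_0}\perp V)$ and $\epsilon=\varepsilon(\phi_\pi\otimes\tau^\vee)=\varepsilon(\tau\otimes\phi_\pi^\vee)$. It suffices to show that $s=\epsilon$ if $l_0=0$, and $s=-\epsilon$ if $l_0\geq2$.

Let $l_0=0$, and let $\sigma$ be a general quotient of $\pi$. By (4.1), $\beta(M_1(\sigma),\pi')\ne0$, and $M_1(\sigma)$ has parameter $\phi_\sigma\oplus\tau$. Apply (B4) to this pair and to $(\sigma,\pi)$, regarding $\pi$ as a representation of $G(-V)$. This gives $s=\epsilon$.

Let $l_0\ge2$, and let $\sigma'$ be a general quotient of $\pi'$. By the seesaw and Proposition 4.3, $\sigma=M_{1-l_0}(\sigma')$ is irreducible and tempered, and $\beta(\sigma,\pi)\ne0$. We have $\phi_{\sigma'}=\phi_\sigma\oplus\tau S_{l_0-1}$ and $\phi_{\pi'}=\phi_\pi\oplus\tau S_{l_0}$. So (B4) gives
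$$s=\varepsilon(\phi_{\sigma'}\otimes\tau^\vee S_{l_0})\,\varepsilon(\tau S_{l_0-1}\otimes\phi_\pi^\vee).$$
By Proposition 3.1(2), $\sigma'$ has nonzero lifts at the levels $1-l_0,\dots,-1$, and $\pi'$ at the levels $-l_0,\dots,-2$. By Lemma 4.1, $\phi_{\sigma'}$ contains each of $\tau S_1,\tau S_3,\dots,\tau S_{l_0-1}$, and $\phi_\pi$ contains each of $\tau S_2,\dots,\tau S_{l_0-2}$. All these multiplicities are one. By (1.1), $s=(-1)^{l_0/2}(-1)^{l_0/2-1}\epsilon=-\epsilon$. ∎

## References

[AGRS] A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann, *Multiplicity one theorems*, Ann. of Math. 172 (2010).

[At] H. Atobe, *A theory of Miyawaki liftings: the Hilbert–Siegel case*, Math. Ann. 376 (2020).

[AG] H. Atobe, W. T. Gan, *Local theta correspondence of tempered representations and Langlands parameters*, Invent. Math. 210 (2017).

[AK] H. Atobe, H. Kojima, *On the Miyawaki lifts of hermitian modular forms*, J. Number Theory 185 (2018).

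[BH] P. Bakić, M. Hanzer, *Theta correspondence for $p$-adic dual pairs of type I*, J. reine angew. Math. 774 (2021).

[BP] R. Beuzart-Plessis, *Endoscopie et conjecture locale raffinée de Gan–Gross–Prasad pour les groupes unitaires*, Compos. Math. 151 (2015).

[GGP] W. T. Gan, B. Gross, D. Prasad, *Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups*, Astérisque 346 (2012).

[GI] W. T. Gan, A. Ichino, *The Gross–Prasad conjecture and local theta correspondence*, Invent. Math. 206 (2016).

[GS] W. T. Gan, G. Savin, *Representations of metaplectic groups I*, Compos. Math. 148 (2012).

[GT] W. T. Gan, S. Takeda, *A proof of the Howe duality conjecture*, J. Amer. Math. Soc. 29 (2016).

[GRS] D. Ginzburg, S. Rallis, D. Soudry, *The descent map from automorphic representations of $\mathrm{GL}(n)$ to classical groups*, World Scientific, 2011.

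[Ik] T. Ikeda, *Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture*, Duke Math. J. 131 (2006).

[It1] N. Ito, *On Miyawaki lifts with respect to Hermitian Maass lifts*, arXiv:1911.10177.

[It2] N. Ito, *On branching laws of Speh representations*, arXiv:2110.14145.

[KMSW] T. Kaletha, A. Mínguez, S. W. Shin, P.-J. White, *Endoscopic classification of representations: inner forms of unitary groups*, arXiv:1409.3731.

[KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Simplicity of heads and socles of tensor products*, Compos. Math. 151 (2015).

[Ku] S. Kudla, *On the local theta-correspondence*, Invent. Math. 83 (1986).

[LMa] E. Lapid, Z. Mao, *Local Rankin–Selberg integrals for Speh representations*, Compos. Math. 156 (2020).

[LM1] E. Lapid, A. Mínguez, *On parabolic induction on inner forms of the general linear group over a non-archimedean local field*, Selecta Math. 22 (2016).

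[LM2] E. Lapid, A. Mínguez, *Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field*, Adv. Math. 339 (2018).

[Mœ1] C. Mœglin, *Classification et changement de base pour les séries discrètes des groupes unitaires $p$-adiques*, Pacific J. Math. 233 (2007).

[Mœ2] C. Mœglin, *Paquets stables des séries discrètes accessibles par endoscopie tordue; leur paramètre de Langlands*, Contemp. Math. 614 (2014).

[MVW] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps $p$-adique*, Lecture Notes in Math. 1291 (1987).

[MW] C. Mœglin, J.-L. Waldspurger, *La conjecture locale de Gross–Prasad pour les groupes spéciaux orthogonaux: le cas général*, Astérisque 347 (2012).

[Mok] C. P. Mok, *Endoscopic classification of representations of quasi-split unitary groups*, Mem. Amer. Math. Soc. 235 (2015).

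[Ta] N. Takeda, *Even-degree Hermitian Ikeda lifts via Fourier–Jacobi descent*, arXiv:2609.17396.

[Ya] S. Yamana, *On the lifting of Hilbert cusp forms to Hilbert–Hermitian cusp forms*, Trans. Amer. Math. Soc. 373 (2020).
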